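# Particle creation by dynamical black holes: an adiabatic theorem for the Hawking effect

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study a massless quantum scalar field outside a four-dimensional spherically symmetric black hole that forms by collapse and then gains or loses mass at a small rate $\mu$. The black hole need never settle down. We prove that, in the in-vacuum, the response of any smooth localized exterior detector equals its Unruh-vacuum value for the instantaneous mass, up to an error $O(\mu)$ and a decaying transient. The bound is uniform in time, however much the mass has changed, and it includes all angular momenta and all backscattering. It follows that the time-smeared flux of each partial wave is the Hawking flux, with its greybody factor, up to an error of order $\mu$. This order is optimal. In particular, a black hole whose apparent horizon is spacelike for all time radiates.

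## I. Introduction

Hawking's calculation [1] concerns a black hole that becomes stationary. Real black holes accrete and evaporate, and it is usual to insert the instantaneous mass into the stationary formulas. Firouzjaee and Ellis [2,3] questioned this practice. In [2] they argued that energy conservation forbids pair creation at a spacelike dynamical horizon. They exempted slowly evolving horizons, but did not estimate how the emission depends on the rate of infall. Here we derive such an estimate from the field equation.

For black holes that become stationary the theory is well developed. Fredenhagen and Haag [4] obtained the late-time response of a detector by propagating its test function backwards. There are mathematical proofs, some with rates of convergence [5], and recent work on the approach to the Unruh vacuum after collapse [6].

Less is known when the mass keeps changing. Barceló, Liberati, Sonego and Visser [7] derived a Planck spectrum from an adiabatic condition on radial null rays, leaving backscattering aside. Kurpicz, Pinamonti and Verch [8] proved thermality in a scaling limit at a trapping horizon, which does not determine what reaches an exterior detector. Dahal and Maharana [9] treated the linear Vaidya metric by ray tracing, using the fact that it is conformally static.

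The closest work is that of Alves [10], who compares Vaidya and frozen Schwarzschild evolution on finite windows. He obtains a detector inequality that retains error terms for the variation of the operator, scattering tails, Hadamard scaling, localization and the outgoing channel. Convergence follows under decay hypotheses for asymptotically stationary mass functions. For a mass tending to zero he gives a finite-window estimate with detectors that scale with the mass, and we use such detectors too.

Our result controls the whole history since the collapse, with constants that do not depend on its length. It needs no decay hypothesis on the field, no limiting mass and no event horizon, and it is not restricted to Vaidya metrics. We use the backward propagation of [4] and Price's law on Schwarzschild spacetime [11]. The new ingredient is a bound on the vacuum norm of a wave that is uniform in time and invariant under changes of the mass scale.

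Section II examines the energy argument, and Section III states the results. Section IV introduces adapted coordinates, Section V bounds the backscattering, and Section VI completes the proof. We conclude in Section VII. Two appendices prove the basic estimate for bounded and for large angular momenta. We use Planck units.

## II. Energy conservation and the type of the horizon

Consider the Vaidya metric with mass $m(v)$, whose Kodama vector is $\partial_v$. For an affinely parametrized outgoing radial null geodesic, the Kodama energy obeys
$$E=\tfrac12\Big(1-\frac{2m}{r}\Big)\dot v,\qquad \dot E=-\frac{m'(v)}{r}\,\dot v^2 .$$

**The stationary case:** Here $E$ is conserved. The partner of an escaping particle has negative energy along its whole path.

**The dynamical case:** If $m'>0$, the horizon $r=2m$ is spacelike and $E$ decreases. An outgoing ray that is overtaken by the horizon starts with positive energy and ends with negative energy. Equal signs of the two energies at one instant therefore do not exclude pair creation, and the question has to be decided from the quantum state.

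## III. Particle creation by an evolving black hole

**The geometry:** We take
$$g=-e^{\psi}A\,dv^2+2e^{\psi}dv\,dr+r^2d\Omega^2 ,$$
with $A(v,r)$ and $\psi(v,r)$ smooth for $v\ge0$, $r>0$. The bounds below are required for $i\le1$ and $k\le3$.

* **Flat era.** For $v<0$, $A=1$ and $\psi=0$. A null shell at $v=0$ is allowed.
* **Formation era.** For $0\le v\le v_1$ and $r\ge r_0>0$, we have $|\partial_v^i(r\partial_r)^k(A-1,\psi)|\le C/r$. Outgoing radial rays through $v=v_1$, $r\ge\frac32m(v_1)$ stay in $r\ge r_0$ when traced back to $v=0$. Nothing is assumed small in this era.
* **Slow era.** For $v\ge v_1$ there is a smooth function $m(v)>0$ such that, for $r\ge m(v)$,
$$|m'|\le\mu(v),\qquad \Big|(m\partial_v)^i(r\partial_r)^k\Big(A-1+\frac{2m}{r},\ \psi\Big)\Big|\le\mu(v)\,\frac mr .\tag{1}$$

An example is a null shell followed by any Vaidya metric of positive mass, with $v_1=0$ and $\mu=|m'|$.

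We measure the age of the black hole by $\tau(v)=\int_{v_1}^v dv/2m$. Fix an observation time $v_d$ and put $M=m(v_d)$. Let $\mu_T$ be the supremum of $\mu$ over the last $T$ units of $\tau$ before $v_d$.

**The detector:** The field obeys $\Box\hat\phi=0$ and is in the vacuum $|0\rangle$ of $\mathscr I^-$. For a complex function $h\in C_c^\infty((-\infty,0)\times(1,\infty)\times S^2)$, set
$$f=(2M)^{-3}\,h\Big(\frac{v-v_d}{2M},\frac r{2M},\Omega\Big),\qquad \mathcal R(v_d)=\langle0|\hat\phi(f)^\dagger\hat\phi(f)|0\rangle .$$
In the Unruh vacuum [12] of a Schwarzschild black hole of mass $M$, the same detector gives
$$\mathcal R_U=\sum_{\ell,n}\int_0^\infty\! d\omega\,\Big[\,\Big|\!\int\bar u^{\rm in}f\Big|^2+(1+N_\omega)\Big|\!\int\bar u^{\rm up}f\Big|^2+N_\omega\Big|\!\int u^{\rm up}f\Big|^2\Big].\tag{2}$$
Here $u^{\rm in}_{\omega\ell n}$ and $u^{\rm up}_{\omega\ell n}$ are the usual normalized modes, and $N_\omega=(e^{8\pi M\omega}-1)^{-1}$. By scaling, $\mathcal R_U$ depends only on $h$.

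**Theorem.** *There is a $\mu_0>0$, depending only on the support of $h$, with the following property. If $\mu\le\mu_0$ on $[v_1,v_d]$, then*
$$|\mathcal R(v_d)-\mathcal R_U|\le C\,(\mu_T+T^{-3/2})\qquad\text{for all }\ T_0\le T\le\tau(v_d).\tag{3}$$
*The constants $C$ and $T_0$ depend only on $h$, $m(v_1)$ and the formation era.*

Thus $\mathcal R\to\mathcal R_U$ whenever $\mu\to0$ as $\tau\to\infty$, even if the mass diverges, tends to zero or has no limit.

**The flux:** Expand $r\hat\phi=\sum\hat\Phi_{\ell n}\mathcal Y_{\ell n}$ in real spherical harmonics. One partial wave contributes $-\Phi_v(\Phi_v+A\Phi_r-A\Phi/r)$ to the outward flux of the current $-T^a{}_b(\partial_v)^b$. To resolve this flux in frequency we smear each factor in time.

Take a real $k\in C_c^\infty(-\infty,0)$ with $\int k=1$, and put $k_M(v)=(2M)^{-1}k((v-v_d)/2M)$. At $r=2Mx_0$, with $x_0>1$, define
$$X_1=\int k_M\,\partial_v\hat\Phi\,dv,\quad X_2=\int k_M\Big(\partial_v+A\partial_r-\frac Ar\Big)\hat\Phi\,dv,\quad \mathcal F_{\ell n}=-{\rm Re}\,\langle0|X_1X_2|0\rangle .$$
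We write $\widetilde k_M(\omega)=\int e^{i\omega v}k_M\,dv$, and similarly for other functions.

**Corollary.** *Under the same hypotheses, with constants that depend on $k$, $x_0$ and $\ell$,*
$$\mathcal F_{\ell n}=\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,\Gamma_\ell(M\omega)}{e^{8\pi M\omega}-1}\,|\widetilde k_M(\omega)|^2+O\Big(\frac{\mu_T+T^{-3/2}}{M^2}\Big),\tag{4}$$
*where $\Gamma_\ell$ is the Schwarzschild greybody factor.*

In the proofs, $L=\ell(\ell+1)$ and all constants are independent of $v_d$ and $T$. The letter $C$ denotes constants that are also independent of $\ell$. The sign $\lesssim$ allows a fixed power of $L+1$. The symbol $C_\ell$ denotes constants that decrease faster than any power of $\ell$.

## IV. The wave equation and the vacuum

Each partial wave obeys $P\hat\Phi=0$, where
$$P=\partial_r(2\partial_v+A\partial_r)-V,\qquad V=\frac{e^\psi L}{r^2}+\frac{A_r}{r}.$$
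Moreover $\hat\phi(f)=\sum\iint\hat\Phi_{\ell n}\,j_{\ell n}\,dv\,dr$ with $j_{\ell n}=e^\psi rf_{\ell n}$. Different partial waves are uncorrelated, and we drop their labels.

### A. Coordinates that follow the black hole

Define an outgoing reference ray $r_h(v)$ and a length $\rho(v)$ by solving backwards
$$2r_h'=A(v,r_h),\qquad 2\rho'=\rho A_r(v,r_h)-1,\qquad r_h(v_d)=\rho(v_d)=2M .$$
In the slow era, the ratios $a=r_h/2m$ and $b=\rho/2m$ satisfy
$$-\frac{da}{d\tau}=-\frac12\Big(1-\frac1a\Big)+O(\mu),\qquad -\frac{db}{d\tau}=\frac12\Big(1-\frac b{a^2}\Big)+O(\mu).$$
The point $a=b=1$ attracts towards the past. Let $\epsilon(v)=\sup_{[v,v_d]}\mu$. Comparison, first for $a$ and then for $b$, shows that $a-1$, $b-1$, $r_h'$ and $\rho'$ are all $O(\epsilon)$. In the formation era, $r_h$ and $\rho$ then lie between fixed positive constants. For small $\mu_0$ the detector lies outside the reference ray.

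Introduce a backward time $s$ and radial variables by
$$s=\int_v^{v_d}\frac{dv}{\rho},\qquad x=1+e^y=1+\frac{r-r_h}{\rho},\qquad w=1-\frac1x,\qquad \sigma=\frac{dw}{dy}=\frac wx .$$
The weight $\sigma$ is comparable to $e^{-|y|}$, and $\int\sigma\,dy=1$. Let $s_1$ and $s_*$ correspond to $v=v_1$ and $v=0$. Then $s_*-s_1\le C$.

The chain rule gives
$$\mathcal P:=-\rho^2(x-1)P=\partial_y(2\partial_s-c\,\partial_y)+U,\tag{5}$$
where
$$c=\frac F{x-1},\qquad F=A-2r_h'-2\rho'(x-1),$$
$$U=\sigma(La_1+a_2),\qquad a_1=\frac{x^2\rho^2e^\psi}{r^2},\qquad a_2=\frac{x^2\rho^2A_r}{r}.$$
For Schwarzschild spacetime, $F=w$, $c=1/x$, $a_1=1$ and $a_2=1/x$. We call that operator $\mathcal P_0$ and its potential $U_0$. We write $\delta$ for a difference from these values.

The choice of $r_h$ and $\rho$ makes $F=0$ and $F_x=1$ at $x=1$. Hence $c\to1$ as $y\to-\infty$, and
$$c_y=\frac1{x-1}\int_1^x(x'-1)F_{xx}\,dx',\qquad c_{yy}=(x-1)F_{xx}-c_y .$$
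Since $F_{xx}=\rho^2A_{rr}$, assumption (1) gives $|\delta F_{xx}|\le C\epsilon x^{-3}$. Therefore
$$|\delta c|+|\partial_y\delta a_i|\le C\epsilon w,\qquad |\delta c_y|+|\delta c_{yy}|\le C\epsilon\sigma,\qquad |\delta a_i|+|\partial_sa_1|\le C\epsilon .\tag{6}$$
In particular $c_y\le-\sigma/2$ in the slow era. In the formation era, (6) holds with $\epsilon=1$, and $a_1$ is bounded below by a positive constant. The total change of mass does not appear in (6).

Call a smooth function $\Phi$ on $[0,s_*]\times\mathbb R$ *admissible* if it vanishes near $s=0$ and for $y\ll0$, and if $\Phi_y$, $\Phi_{yy}$ and $\Phi_{sy}$ are $O(1/x)$ as $y\to\infty$.

The advanced solution of $P\Phi=j$ is admissible. Indeed, (5) is a transport equation for $\Phi_y$ with bounded speed. Its only nonlocal term is $U\int_{-\infty}^y\Phi_y$, with $U,U_y=O(1/x)$, and iteration along the characteristics gives the stated bounds.

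### B. The vacuum norm

For admissible $\Phi$, put $G(v)=\Phi|_{r=\infty}$ and $B(r)=\Phi|_{v=0}$. Green's identity gives
$$\iint_{v>0}\hat\Phi\,P\Phi\,dv\,dr=-2\int_0^\infty G\,\partial_v\hat\Phi\big|_{\mathscr I^-}dv-2\int B'\,\hat\Phi\big|_{v=0}\,dr .\tag{7}$$
Let $\mathcal N[\Phi]$ be the squared norm of this operator applied to $|0\rangle$. Then $\mathcal N^{1/2}$ is a seminorm, and $\mathcal R=\sum\mathcal N[\Phi]$ for the advanced solutions of $P\Phi=j$.

On $\mathscr I^-$ and on $v=0$, the field agrees with the flat-space field
$$\hat\Phi_\flat=\int_0^\infty d\omega\,\sqrt{\omega/\pi}\;r j_\ell(\omega r)\big(\hat a_\omega e^{-i\omega(v-r)}+{\rm h.c.}\big).$$
So (7) also equals $\iint\hat\Phi_\flat P_\flat\Phi$, where $P_\flat$ is the flat operator. The Cauchy–Schwarz inequality in $r$, the integral $\int_0^\infty j_\ell^2=\pi/(4\ell+2)$ and Plancherel's theorem give the Kato smoothing bound
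$$\mathcal N[\Phi]\le\pi\iint_{v>0}r^2|P_\flat\Phi|^2\,dv\,dr .\tag{8}$$

We also need the chiral vacuum form and its thermal version:
$$q[G]=\frac1\pi\int_0^\infty\omega|\widetilde G|^2d\omega=-\frac1\pi\iint\overline{G'(v)}\,G'(v')\log(v-v'-i0)\,dv\,dv',\tag{9}$$
$$q_H[G]=\frac1\pi\int_{\mathbb R}\frac{\omega\,|\widetilde G|^2}{1-e^{-4\pi\omega}}\,d\omega .$$
Both are bounded by $C\|G\|_{H^1}^2$, and $q$ is invariant under increasing affine maps. The standard thermal identity [4,12] states that $q$ in the variable $-e^{-u/2}$ equals $q_H$ in the variable $u$.

Suppose $G$ has compact support in $v>0$ and $B$ has compact support in $y$. Regard $B$ as a function of $u=-2y$. Then
$$\big|\mathcal N[\Phi]-q[G]-q_H[B]\big|\le\sup|G|\int|B|\,\frac{dr}r .\tag{10}$$

To prove (10), recall that the two-point function of $\hat\Phi_\flat$ is $Q_\ell(z)/2\pi$. Here $Q_\ell$ is the Legendre function, and $z=[r^2+r'^2-(t-t'-i0)^2]/2rr'$ with $t=v-r$.

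When both points lie on $\mathscr I^-$, or both lie on $v=0$, we have $z\to1$ and $Q_\ell=-\frac12\log(z-1)+{\rm const}+o(1)$. This gives the form (9) in the variables $v$ and $-r$ respectively. The second of these is $q_H[B]$, because $r-r_h=\rho e^{-u/2}$.

With one point on each surface, $z=1+v/r$. Legendre's equation shows that $(z^2-1)Q_\ell'$ is negative and nondecreasing. Hence $(z-1)Q_\ell'$ increases from $-\frac12$ to $0$, and
$$\int_0^\infty|\partial_r\partial_vQ_\ell(1+v/r)|\,dv=\frac1{2r}.$$
This bounds the cross term as in (10).

## V. Backscattering on the dynamical background

Since $\mathcal P$ is real, we may take $\Phi$ real in this section and in the appendices. Write
$$S=\mathcal P\Phi,\qquad Y=\Phi_y,\qquad Z=2\Phi_s-cY,\qquad K(s)^2=\int\sigma^{-1}S^2dy .$$
Then $Z_y=S-U\Phi$. Integration by parts in $y$ gives, for a weight $\vartheta$ that vanishes at $y=+\infty$,
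$$\frac d{ds}\int Y^2=\int\Big(\tfrac12c_yY^2+\tfrac12U_y\Phi^2+SY\Big),\tag{11}$$
$$\frac d{ds}\int\vartheta\Phi^2=\int\Big(\big[\vartheta_s-\tfrac12(\vartheta c)_y\big]\Phi^2+\vartheta\Phi Z\Big).\tag{12}$$

**Lemma 1.** *If $\mu_0$ is below an absolute constant, then for every $\ell$ and every admissible $\Phi$,*
$$\int_0^{s_1}\!\!\int\sigma\Phi^2\,dy\,ds\le C\int_0^{s_1}K^2ds .$$

Appendix B proves this for $\ell\ge\ell_0$, where $\ell_0$ is an absolute constant. Appendix A proves it for each of the remaining values of $\ell$.

**Lemma 2.** *For admissible $\Phi$,*
$$\mathcal N[\Phi]\lesssim\|S\|_*^2:=\int_0^{s_*}\!\!\int\sigma^{-1}\big(|S|^2+|S_y|^2\big)\,dy\,ds .$$

*Proof.* Take $\vartheta=(L+1)\sigma a_1$, so that $|U-\vartheta|\le C\sigma$. Put $E=\int(Y^2+\vartheta\Phi^2)$ and $e^2=\int\sigma\Phi^2$. Since $\vartheta\Phi=S-(U-\vartheta)\Phi-Z_y$ and $\int ZZ_y\ge0$,
$$\int\vartheta\Phi Z\le\|S-(U-\vartheta)\Phi\|_{L^1}\sup|Z|\le C(K+e)\big(K+(L+1)e\big).$$
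Equations (11) and (12) then give
$$E'\le\tfrac12\int\big(c_y+\tfrac14\sigma\big)Y^2+C(L+1)(e^2+K^2).$$

In the slow era we use $c_y\le-\sigma/2$ and Lemma 1. In the formation era the right side is at most $CE+C(L+1)K^2$. Gronwall's inequality applies there on an interval of bounded length, with a rate independent of $\ell$. Hence
$$\sup_s\int Y^2+\iint\sigma(\Phi^2+Y^2)\lesssim\|S\|_*^2 .$$

Differentiating the equation in $y$ gives
$$\frac d{ds}\int Y_y^2=\int\Big(\tfrac32c_yY_y^2+Y_y\big[S_y+c_{yy}Y-(U\Phi)_y\big]\Big).$$
The same argument now bounds $\sup_s\int Y_y^2+\iint\sigma Y_y^2$.

Young's convolution inequality, applied to $Z=\int_{-\infty}^y(S-U\Phi)$, gives $\int_{y<1}\sigma^{-1}Z^2\lesssim K^2+e^2$. Let $\eta(y)$ be a smooth decreasing cutoff, equal to $1$ for $y\le0$ and to $0$ for $y\ge1$. Then $|(\eta c)_y|\le C\sigma$, and (12) with $\vartheta=\eta$ gives $\sup_s\int\eta\Phi^2\lesssim\|S\|_*^2$.

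Now split $\Phi=\eta\Phi+\Theta$. By (10),
$$\mathcal N[\eta\Phi]\le C\|\eta\Phi(s_*)\|^2_{H^1}\lesssim\|S\|_*^2 .$$
On the support of $\Theta$ we have $r\asymp\rho x$, and $dv\,dr=\rho^2(x-1)\,ds\,dy$. Also,
$$\mathcal P\Theta=(1-\eta)S-\eta'Z+(c\eta'\Phi)_y,\qquad |(P-P_\flat)\Theta|\lesssim\rho r^{-3}\big(|\Theta|+|\Theta_y|+|\Theta_{yy}|\big).$$
All powers of $\rho$ cancel in (8), which leaves
$$\mathcal N[\Theta]\lesssim\iint\Big(\sigma^{-1}(\mathcal P\Theta)^2+x^{-3}\big(\Theta^2+\Theta_y^2+\Theta_{yy}^2\big)\Big)\lesssim\|S\|_*^2 .\qquad\blacksquare$$

## VI. Comparison with the Unruh vacuum

### A. The Schwarzschild solution

Let $\Phi$ be the advanced solution for the detector, so that $\mathcal P\Phi=S_d:=-\rho^2(x-1)j$. Let $S_0$ and $\Phi_0$ be the corresponding source and solution in Schwarzschild spacetime. With $z=x+y$ and $t=s+z$,
$$\mathcal P_0=x\,(\partial_t^2-\partial_z^2+W),\qquad W=w\,(Lx^{-2}+x^{-3}).\tag{13}$$
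This is the time-reversed Schwarzschild problem. The function $t_*=s+2\log w$ is a time coordinate for it that is regular at the horizon and at null infinity.

We use Price's law in the form proved by Hintz [11, Theorem 1.2 and its version with a source]. A scalar wave generated by a smooth compactly supported source is $O(t_*^{-2}(t_*+r)^{-1})$, up to and including the horizon. So are all its derivatives along $t_*\partial_{t_*}$, $r\partial_r$ and the rotations. In the coordinates $(t_*,x)$, with $\langle t\rangle=(1+t^2)^{1/2}$, this gives
$$|\partial_{t_*}^i(x\partial_x)^k\Phi_0|\le C_\ell\langle t_*\rangle^{-2-i}.\tag{14}$$
In these coordinates,
$$\partial_y=(x-1)\partial_x+\frac2x\partial_{t_*},\qquad D:=2\partial_s-\frac1x\partial_y=w\Big[2\Big(1+\frac1x\Big)\partial_{t_*}-\partial_x\Big].\tag{15}$$

Let $G_0$ and $B_0$ be the values of $\Phi_0$ at $x=\infty$ and $x=1$. Green's identity turns (2) into
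$$\mathcal R_U=\sum\big(q[G_0]+q_H[B_0]\big),\tag{16}$$
where both forms are taken in the future-directed variable $-t_*$.

We also need decay in $x$. Put $\bar s=s+2z$, so that $\partial_y=2x\partial_{\bar s}$. Beyond the source, (13) gives
$$\partial_{\bar s}\Phi_0=-\frac14\int_0^sW\Phi_0\,ds'$$
at fixed $\bar s$, and the radius along this segment is at least $x$. Differentiating and using (14), we get $|\partial_y^k\Phi_0|\le C_\ell/x$ for $k=1,2,3$.

Consequently $\sigma|\Phi_0|$ and $w|\partial_y^k\Phi_0|$ are bounded by $C_\ell\mathcal M$, where
$$\mathcal M=w\min\big(\langle t_*\rangle^{-2},x^{-1}\big),\qquad \sigma^{-1}\mathcal M^2\,ds\,dy=\min\big(\langle t_*\rangle^{-4},x^{-2}\big)\,dt_*\,dx .\tag{17}$$
The integral of this density over $x$ is at most $2\langle t_*\rangle^{-2}$.

### B. Proof of the theorem

Let $\zeta$ be a fixed smooth function of $t_*/T$, equal to $1$ for $t_*\le T/8$ and to $0$ for $t_*\ge T/4$. Regard $\Phi_1=\zeta\Phi_0$ as a function on the dynamical spacetime through the coordinates $(s,y)$. It is admissible.

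Since $\rho\le4m$ in the slow era, we have $s_1\ge T/2$, and $\epsilon\le\mu_T$ for $s\le T/2$. On the part of the support of $\Phi_1$ where $s\ge T/2$, we have $w\le e^{-T/8}$.

For $T\ge T_0$,
$$\mathcal P(\Phi-\Phi_1)=(S_d-S_0)-(\mathcal P-\mathcal P_0)\Phi_1-\big[\partial_y(\Phi_0D\zeta)+\zeta_yD\Phi_0\big].$$
We estimate the three terms in the norm $\|\cdot\|_*$.

* Near the detector, $\psi=O(\mu_T)$, and $(s,x)$ differs from $((v_d-v)/2M,\,r/2M)$ by $O(\mu_T)$, both with first derivatives. The first term therefore contributes at most $C_\ell\mu_T$.
* By (6), the second term and its $y$-derivative are bounded by $C_\ell\epsilon\mathcal M$. By (17), the region $s\le T/2$ contributes $C_\ell\mu_T$. The remaining region, which includes the formation era, contributes $C_\ell e^{-T/16}$.
* By (14) and (15), the third term and its $y$-derivative are bounded by $C_\ell\mathcal M/T$. They vanish for $t_*<T/8$, so they contribute $C_\ell T^{-3/2}$.

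Lemma 2 now gives
$$\mathcal N[\Phi-\Phi_1]^{1/2}\le C_\ell\,(\mu_T+T^{-3/2}).\tag{18}$$

It remains to evaluate $\mathcal N[\Phi_1]$ by (10). Let $G$ and $B$ be the boundary data of $\Phi_1$. The function $B$ is supported where $x-1\le Ce^{-T/8}$, so the cross term is at most $C_\ell e^{-T/8}$.

On $s=s_*$ we have $t_*=s_*+2y-2\log x$. Hence (14) gives $\|B-B_0(s_*+2y)\|_{H^1(dy)}\le C_\ell T^{-3/2}$. Since $q_H$ is translation invariant,
$$|q_H[B]-q_H[B_0]|\le C_\ell T^{-3/2}.$$

The function $G$ is $\zeta G_0$ evaluated at $s(v)$. For $s\le T/4$ we have $|d\log\rho/ds|\le C\mu_T$, and therefore
$$\Big|\log\frac{|v(s)-v(s')|}{2M|s-s'|}\Big|\le C\mu_T\,(s+s').$$
The imaginary part of the logarithm in (9) depends only on the order of the two points. Also $|\partial_s(\zeta G_0)|\le C_\ell\langle s\rangle^{-3}$. Replacing $v(s)$ by $v_d-2Ms$ in (9) thus changes $q$ by at most $C_\ell\mu_T$. Removing $\zeta$ then changes it by at most $C_\ell T^{-3/2}$.

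Together with (18), these estimates give
$$\big|\mathcal N[\Phi]-q[G_0]-q_H[B_0]\big|\le C_\ell\,(\mu_T+T^{-3/2}).$$
Summing over $\ell$ and $n$ and using (16) proves (3). $\blacksquare$

### C. The flux from the quantum stress tensor

Work in units $2M=1$. The proof above applies to any source $j$ with fixed compact support that is within $O(\mu_T)$ in $C^1$ of a fixed smooth source. We show that $X_1$ and $X_2$ come from such sources.

Put $\mathsf N=\partial_v+A\partial_r$. In a thin strip around $r=x_0$, solve $P\Xi=0$ in the radial direction. Take the data $(\Xi,\mathsf N\Xi)=(0,-k_M')$ for $X_1$, and $(-k_M,-k_MA/r)$ for $X_2$. The integral $\int(\hat\Phi\,\mathsf N\Xi-\Xi\,\mathsf N\hat\Phi)\,dv$ is independent of $r$ and equals $X_i$.

If $\theta(r)$ rises from $0$ to $1$ across the strip, it follows that
$$X_i=\iint\hat\Phi\,j\,dv\,dr,\qquad j=2\theta'\,\mathsf N\Xi+(A\theta')_r\,\Xi .$$
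The triple $(\Xi,\ \Xi_r,\ 2\Xi_v+A\Xi_r)$ obeys a diagonal first-order hyperbolic system. Its coefficients and data are within $O(\mu_T)$ in $C^1$ of the smooth Schwarzschild ones. Integration along the characteristics gives the same bound for the triple, and hence for $j$.

By polarization, $\mathcal F_{\ell n}$ equals its Unruh value up to the error in (4). In that state a mode $(4\pi\omega)^{-1/2}e^{-i\omega t}R(r_*)$, in Schwarzschild time and with occupation number $N$, contributes
$$\frac{2N+1}{4\pi}\,|\widetilde k_M|^2\,{\rm Im}(\bar R\,\partial_{r_*}R).$$
The last factor is $\omega\Gamma_\ell$ for up modes and $-\omega\Gamma_\ell$ for in modes. The vacuum terms cancel, and (4) follows. $\blacksquare$

### D. Examples: accreting Vaidya black holes

**Perpetual accretion:** Take $m=m_0+\mu v$ with constant $\mu>0$. The apparent horizon is spacelike forever, and both $m$ and $\tau$ diverge. The integral in (4) is a positive constant times $M^{-2}$. For small $\mu$ the late-time flux is therefore positive, and it equals the Hawking value times $1+O(\mu)$.

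**Optimality:** Let the mass have the constant value $M'$ until the window $k_M$ has closed. Let it then rise to $M$ at a rate at most $\mu$, with $M-M'$ a fixed multiple of $\mu M$. By causality and the corollary, the flux tends as $\tau\to\infty$ to the integral in (4) with mass $M'$ and the same $k_M$.

As the window narrows, that integral tends to a positive constant times $M'^{-2}$, and so does its $M'$-derivative to the derivative of this limit. For a fixed narrow window the flux thus differs from the main term of (4) at first order in $\mu$. The error $O(\mu_T)$ cannot be replaced by $o(\mu_T)$.

## VII. Conclusion and discussion

Outside a slowly evolving spherical black hole, the in-vacuum stays within $O(\mu)$ of the instantaneous Unruh vacuum, as seen by localized detectors, for as long as the slow evolution lasts. The estimate is the same whether the apparent horizon is spacelike, null or timelike. The causal type of the horizon therefore does not decide whether a black hole radiates.

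The threshold $\mu_0$ is a classical number, independent of the mass. The infall may exceed the Hawking luminosity by a factor of order $\mu_0(M/M_{\rm Planck})^2$ without stopping the emission.

We have not computed $\mu_0$, and we do not claim that the transient rate $T^{-3/2}$ is optimal. The flux formula concerns time-smeared partial waves. The state is the in-vacuum, whereas [4,8,10] consider more general Hadamard states. The background is prescribed and asymptotically flat, so sustained rapid accretion, cosmological asymptotics and the back-reaction problem are not covered.

## Appendix A: Bounded angular momenta

Here the constants may depend on $\ell$, time integrals run over $[0,s_1]$, and $\mu$ stands for $\mu_0$. We combine an energy estimate with a resolvent bound for the stationary problem, a strategy familiar from [13].

**The Green function:** Let $e_\pm\sim e^{\pm i\omega z}$ as $z\to\pm\infty$ solve $e''=(W-\omega^2)e$. Let $\mathcal G_\omega(z,z_0)$ be $e_+(z_>)e_-(z_<)$ divided by the Wronskian. We claim that, for real $\omega\ne0$, all $z$ and all $z_0\le2$,
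$$(1+|\omega|)|\mathcal G_\omega|+|\partial_z\mathcal G_\omega|\le C(1+|z_0|).\tag{A1}$$
Note that $z=2$ corresponds to $y=0$.

For $|\omega|$ bounded away from zero, Volterra iteration gives $|e_\pm|+|e_\pm'/\omega|\le C$. Flux conservation makes the Wronskian at least $2|\omega|$ in modulus. This proves (A1) in that range.

For small $|\omega|$, we use that $W$ decreases on $[2,\infty)$. Let $z_\omega>2$ solve $W=\omega^2$. Since $\int_{z_\omega}^\infty W\le C|\omega|$, we have $|e_+|+|e_+'/\omega|\le C$ for $z\ge z_\omega$.

The real solution $\omega^{-1}{\rm Im}[e_+'(z_\omega)\bar e_+(z)]$ has data $(1,0)$ at $z_\omega$. It is therefore at least $1$ on $[2,z_\omega]$, which gives $|e_+(2)|\ge1/C$. On the same interval $|e_+|$ is convex, because
$$|e_+|''=(W-\omega^2)|e_+|+\omega^2|e_+|^{-3}.$$
So $e_1=e_+/e_+(2)$ is uniformly bounded on $[2,\infty)$. Integrating the equation from $z_\omega$ bounds $e_1'$ there as well. Convexity also gives ${\rm Re}\,e_1'(2)\le C/(z_\omega-2)$, which tends to zero with $\omega$.

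On $z\le2$ the potential decays exponentially. There $|e_-|+|e_-'|+|e_1'|\le C$ and $|e_1|\le C(1+|z|)$. The solution $e_-$ is continuous at $\omega=0$, where $e_-(2)>0$ and $e_-'(2)>0$ because $W>0$. The Wronskian $e_-'(2)-e_-(2)e_1'(2)$ is thus bounded away from zero, and (A1) follows.

**The energy estimate:** Put $N^2=\iint\sigma(\Phi^2+Y^2)$, $N_-^2=\iint_{y<0}\sigma\Phi^2$ and $\mathcal K^2=\int K^2ds$. Since $U_0'\le0$ for $y\ge0$, equations (6) and (11) give
$$\iint\sigma Y^2\le C(N_-^2+\mu N^2+\mathcal K^2).$$
Hardy's inequality reads $\int_0^\infty\sigma\Phi^2\le C\int_{-1}^\infty\sigma Y^2+C\int_{-1}^0\sigma\Phi^2$. For small $\mu$ we conclude that
$$N\le C(N_-+\mathcal K).\tag{A2}$$

**The duality estimate:** Let $J$ be smooth and compactly supported in $0<s<s_1$, $y<0$, with $\iint\sigma^{-1}J^2=1$. Let $\chi$ solve $\mathcal P_0\chi=J$ and vanish for $s\ge s_1$. On $s\ge0$ it also vanishes for large $y$, by finite propagation speed.

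By Price's law, $\chi$ is integrable in time. Its Fourier transform is thus the boundary value of its Laplace transform, and is given by $\bar{\mathcal G}_\omega$. Since $\partial_y=x(\partial_z+\partial_t)$, Plancherel's theorem and (A1) give
$$\|\chi(\cdot,y)\|_{L^2(ds)}+x^{-1}\|\chi_y(\cdot,y)\|_{L^2(ds)}\le C .$$

For $R\ge1$, put $\eta_R=\eta(y-R)$ and $\Phi_R=\int_{-\infty}^y\eta_RY$. Then $\iint\Phi J=\iint\chi\,\mathcal P_0\Phi_R$, and this equals
$$\iint\Big[\eta_R\chi\,(S-\delta U\,\Phi)-(\eta_R\chi)_y\,\delta c\,Y-\frac{\eta_R'}{x}\chi Y-\chi U_0\int_{-\infty}^y\eta_R'\Phi\Big].$$
The four terms are bounded by $C(\mathcal K+\mu N)$, $C\mu e^{2R}N$, $Ce^{-R/2}N$ and $Ce^{-R/2}N$ respectively. For the last one we used $\|\int\eta_R'\Phi\|_{L^2(ds)}\le Ce^{R/2}N$ and $\int_R^\infty U_0\le Ce^{-R}$.

Taking the supremum over $J$ gives
$$N_-\le C\mathcal K+C(\mu e^{2R}+e^{-R/2})N .$$
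Choose first $R$ large and then $\mu$ small. With (A2), this gives $N\le C\mathcal K$. $\blacksquare$

## Appendix B: Large angular momenta

The multiplier below is of Morawetz type, with the $r^p$ weight of [14] for $p=1$. Such estimates degenerate at the photon sphere, so perturbations must be controlled there (compare [15]). We first choose coordinates in which the perturbation vanishes at the photon sphere to second order. Again $\mu$ stands for $\mu_0$.

**Following the photon sphere:** In the variable $p=\int_{-\infty}^y\sigma a_1\,dy$,
$$\mathcal P=\sigma a_1\big[\partial_p(2\partial_s-H\partial_p)+L+a_2/a_1\big],\qquad H=c\sigma a_1-2p_s .$$
By (1), on compact $y$-intervals $H$ is within $O(\mu)$ of $H_0=p(1-p)^2$, with two $p$-derivatives. The function $H_0$ has its maximum $4/27$ at $p=1/3$, which is $x=3/2$.

Consider the system
$$2\dot\gamma=\tfrac4{27}\lambda^2-H(s,\gamma),\qquad 2\dot\lambda=-\lambda H_p(s,\gamma),$$
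where a dot means $d/ds$. For $H=H_0$, the point $(1/3,1)$ is a saddle with exponents $\pm2/\sqrt{27}$. Integrate the stable component from $s=0$ and the unstable component from $s=s_1$. The contraction principle gives a solution within $O(\mu)$ of the saddle, uniformly in $s_1$.

Put $d\tilde s=\lambda\,ds$ and $\tilde p=\frac13+(p-\gamma)/\lambda$. This replaces $H$ by
$$\tilde H=\lambda^{-2}\big[H+2\dot\gamma+2\dot\lambda(\tilde p-\tfrac13)\big],$$
which has the value $4/27$ and zero derivative at $\tilde p=1/3$.

Define $\tilde y$ by $w(\tilde y)=\tilde p$ near $x=3/2$, and interpolate with a fixed cutoff to $\tilde y=y$ outside a compact interval. Then $\mathcal P/(\lambda\tilde y_y)$ has the form (5), with
$$\tilde c=(c\tilde y_y-2\tilde y_s)/\lambda,\qquad \tilde U=U/(\lambda\tilde y_y).$$
The two sides of Lemma 1 change only by bounded factors.

Drop the tildes, and write $\xi=1-3/(2x)$ and $U=L\sigma(1+d)$. We now have, for all $y$,
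$$|\delta c|\le C\mu\xi^2,\quad |\delta c_y|\le C\mu\sigma|\xi|,\quad |\delta c_{yy}|\le C\mu\sigma,\quad |d|+\frac{|d_y|}w\le C\Big(\mu\xi^2+\frac1L\Big).\tag{B1}$$

**An uncertainty inequality:** Define
$$\Delta=Y-\tfrac32Z,\qquad I=\int\sigma(Y^2+Z^2+L\Phi^2),\qquad \mathcal D=\int\sigma\big[\Delta^2+\xi^2(Y^2+Z^2+L\Phi^2)\big].$$
The function $g_0=3\sigma-\xi^2(1+4/x)$ tends to $-5/4$ and $-1$ at the two ends. Fix a compactly supported cutoff $0\le\chi\le1$ that equals $1$ wherever $g_0\ge-1/2$. In particular $\chi=1$ near $\xi=0$.

The equation $Z_y=S-U\Phi$ implies
$$\big(\tfrac32Z^2+U\Phi^2\big)_y=3ZS+2U\Phi\Delta+U_y\Phi^2 .$$
Multiply by $\chi\xi$ and integrate by parts. Since $\xi_y=\frac32\sigma$, this gives
$$I\le C\mathcal D+C\int\chi|\xi|\big(|ZS|+L|\Phi\Delta|+L\Phi^2\big)\le C\big(\sqrt L\,\mathcal D+I/\sqrt L+K\sqrt I\big).$$
For large $L$, therefore,
$$I\le C\sqrt L\,\mathcal D+CK^2 .\tag{B2}$$

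**The energy estimate:** Let $\beta=9/(4x)$ and $E=\int(Y^2+\beta L\sigma\Phi^2)$. Use (11) and (12), and substitute $U\Phi=S-Z_y$ in the term containing $\Phi Z$. This gives
$$-2\dot E=\int\Big[-c_yY^2-\Big(\frac\beta{1+d}\Big)_yZ^2-(U-\beta L\sigma c)_y\Phi^2-2S\Big(Y+\frac{\beta Z}{1+d}\Big)\Big].$$
Direct differentiation shows that $[\sigma(1-\beta/x)]_y=\sigma g_0$. Also $\beta=\frac32(1-\xi)$. By (B1),
$$-2\dot E=\int\Big[\sigma\big(Y^2+\tfrac94Z^2-g_0L\Phi^2\big)-\delta c_y\big(Y^2-\tfrac32U\Phi^2\big)\Big]+{\rm Err},$$
where Err denotes any term bounded by $C(\mu\mathcal D+\mu I/\sqrt L+I/L+K\sqrt I)$.

To this we add the identity
$$0=\int\big(\nu U\Phi^2-\nu YZ-\nu_y\Phi Z-\nu\Phi S\big),\qquad \nu=\nu_0-\tfrac32\chi\,\delta c_y,\quad \nu_0=\chi\sigma(3-\xi^2).$$
The following terms then belong to Err.

* The terms containing $\delta c_y$ combine to $-\chi\,\delta c_y\,Y\Delta$, plus terms supported away from $\xi=0$. They are $O(\mu\mathcal D)$.
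* The term $\int(\nu-\nu_0)_y\Phi Z$ is $O(\mu I/\sqrt L)$.
* The term $\int\nu_0'\Phi Z=\int(\nu_0'/U)(S-Z_y)Z$ is $O(I/L+K\sqrt I)$, after integration by parts.

What remains is
$$-2\dot E=\int\sigma\Big[Y^2+\tfrac94Z^2-\chi(3-\xi^2)YZ+(\nu_0-g_0)L\Phi^2\Big]+{\rm Err}.$$
Now $|\xi|\le1$, and
$$Y^2+\tfrac94Z^2-(3-\xi^2)YZ=\big(1-\tfrac13\xi^2\big)\Delta^2+\tfrac13\xi^2\big(Y^2+\tfrac94Z^2\big).$$
Where $\chi=1$ we have $\nu_0-g_0=\xi^2(1+4/x-\sigma)\ge\xi^2$. Elsewhere $\nu_0-g_0\ge\frac12$. The integral is therefore at least $\mathcal D/C$.

For small $\mu$ and large $L$, inequality (B2) absorbs Err and leaves
$$-2\dot E\ge\frac I{C\sqrt L}-C\sqrt L\,K^2 .$$
Since $E(0)=0$ and $E\ge0$, we obtain $\int I\,ds\le CL\int K^2ds$. As $I\ge L\int\sigma\Phi^2$, this proves Lemma 1 for $\ell\ge\ell_0$. $\blacksquare$
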